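\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\se}{\subseteq}
\newcommand{\fhi}{\varphi}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}

\title{Fixed points in cones, one linear form at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Monod's characterisations of the groups with the fixed-point property for cones. The fixed point is obtained from the translate property by the Hahn--Banach theorem and compactness, without Ramsey theory or amenability.

We also give short, complete proofs of his fixed-point theorems for equicontinuous and distal actions on cones, and of the stability of the fixed-point property under central extensions.
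\end{abstract}

\maketitle

\section{Introduction and results}
\begin{flushright}
\begin{minipage}[t]{0.7\linewidth}\itshape\small
Vingt fois sur le m\'etier remettez votre ouvrage.
\begin{flushright}
\upshape\small
Nicolas Boileau, \emph{L'Art po\'etique}, Chant~I
\end{flushright}
\end{minipage}
\end{flushright}

\subsection{About cones}
An invariant mean is a fixed point in a compact convex set. An invariant measure of infinite mass is instead a non-zero fixed point in a cone, and the danger is that averaging will push everything towards the apex. Monod~\cite{Monod} developed a fixed-point theory for this situation. Our purpose is to prove his principal results by simpler means.

\medskip
Throughout, $E$ is a real Hausdorff locally convex space and $C\se E$ is a convex cone with $0\in C$. It is \emph{proper} if $C\cap(-C)=\{0\}$. A \textbf{representation} of a group $G$ on $C$ is an action on $E$ by continuous linear maps preserving $C$. The topological dual $E'$ carries the action $(g\lambda)(x)=\lambda(g\inv x)$ and the pre-order of pointwise comparison on $C$. We call $\fhi\in E'$ \textbf{dominating} if every $\lambda\in E'$ satisfies $\pm\lambda\leq\sum_{i=1}^n g_i\fhi$ for suitable $g_1,\ldots,g_n\in G$.

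\begin{defn*}[\cite{Monod}]
A representation is of \textbf{locally bounded type} if $C$ contains a non-zero bounded orbit, and of \textbf{cobounded type} if there is a dominating form. The group $G$ has the \textbf{fixed-point property for cones} if these two conditions guarantee a non-zero fixed point in $C$ whenever $C$ is proper and weakly complete.
\end{defn*}

\subsection{Groups with the fixed-point property}
Let $G$ act on functions by $(gf)(a)=f(g\inv a)$. The group has the \textbf{translate property} if every non-zero bounded function $v\geq 0$ on $G$ satisfies
\begin{equation}\label{eq:T}
\sum_{i=1}^n t_i g_i v\geq 0\ \Longrightarrow\ \sum_{i=1}^n t_i\geq 0\kern10mm(t_i\in\RR,\ g_i\in G).\tag{T}
\end{equation}
The \textbf{abstract translate property} asks for~\eqref{eq:T} whenever $v\geq0$ lies in an ordered vector space on which $G$ acts by positive linear maps, provided some positive linear form is non-zero at $v$ and bounded on $Gv$.

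For a non-zero bounded function $f\geq 0$, let $\ell^\infty(G;f)$ consist of the functions $h$ such that $|h|$ is majorised by a finite sum of translates of $f$. An \textbf{integral normalised for $f$} is an invariant positive linear form $\mu$ on this space with $\mu(f)=1$.

Lastly, for $0\neq f\in\ell^\infty(G)$, the \textbf{$f$-Reiter property} requires for each finite $S\se G$ and each $\epsilon>0$ a finitely supported function $u$ with
$$\|(su-u)\cdot f\|_1<\epsilon\,\|u\cdot f\|_1\kern10mm(\forall\,s\in S).$$

The theory is built around the following result~\cite[Thm.~7]{Monod}.

\begin{thm}[Monod]\label{thm:equiv}
For any group $G$, each of the following implies all the others.
\begin{enumerate}[label=(\arabic*)]
\item $G$ has the fixed-point property for cones.\label{FPC}
\item $G$ has the translate property.\label{TP}
\item $G$ has the abstract translate property.\label{ATP}
\item Each non-zero $f\geq 0$ in $\ell^\infty(G)$ admits an integral normalised for $f$.\label{INT}
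\item The $f$-Reiter property holds for each non-zero $f\in\ell^\infty(G)$.\label{REI}
\end{enumerate}
\end{thm}

The difficulty lies in getting out of~\ref{TP}, which only concerns the translates of one function at a time. In~\cite{Monod} this takes three stages. First, $G$ is shown to be amenable by means of a Ramsey-theoretic theorem of Moore~\cite{Moore}. Next, an extension theorem for amenable groups, due to Greenleaf~\cite{Greenleaf} and Rosenblatt~\cite{Rosenblatt74}, provides integrals. Finally, integrals are converted into fixed points.

We go straight from~\ref{TP} to~\ref{FPC}. Given a positive dominating form, the translate property is just what Hahn--Banach needs to produce an orbit on which this form is identically one. Now \emph{the orbits on which the form is constant make up a sub-cone satisfying the same hypotheses as $C$}. We can therefore start again with a second form, then a third, and compactness concludes. This argument is in Section~\ref{sec:TP}, which can be read immediately after this introduction.

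\medskip
Monod also proves several closure properties~\cite[Thm.~8]{Monod}. The two substantial ones concern central extensions, for which he asks for a simpler proof, and products with \textbf{subexponential} groups, i.e.\ groups where $|S^n|^{1/n}\to1$ for all finite $S\neq\varnothing$. One short argument covers both.

\begin{thm}[Monod]\label{thm:stable}
Let $G=LH$, where $L$ and $H$ are subgroups centralising each other and $H$ is subexponential. If $G/H$ has the fixed-point property for cones, then so does $G$.

In particular, the property passes to central extensions and to direct products with subexponential groups.
\end{thm}

\subsection{Fixed-point theorems for arbitrary groups}
The other half of~\cite{Monod} puts the assumptions on the action; these are Theorems~9 and~12 there. The action on $C$ is \textbf{distal} if, for distinct $x,y\in C$, the origin is not in the closure of $G(x-y)$ for the given topology of $E$.

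\begin{thm}[Monod]\label{thm:RNC}
Let $C\neq\{0\}$ be proper and weakly complete. A representation of a countable group on $C$ which is of cobounded type and equicontinuous on $E$ has a non-zero fixed point in $C$.
\end{thm}

\begin{thm}[Monod]\label{thm:RNCD}
Let $C$ be proper and weakly locally compact. A representation of any group on $C$ which is of locally bounded type and distal on $C$ has a non-zero fixed point in $C$.
\end{thm}

The original proof of Theorem~\ref{thm:RNCD} works projectively on a non-invariant base of $C$. It requires minimal cones, a projective form of distality and a denting theorem. We observe that the closed convex hull of a non-zero bounded orbit cannot contain the apex, so that the classical Ryll-Nardzewski theorem applies as it stands. We include a proof of the latter as well.

\subsection{Standing facts}
We use the theorems of Hahn--Banach and Tychonoff, and the fact that weakly bounded sets are bounded~\cite[3.18]{Rudin}.

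Weak completeness means that $C$ is closed in the algebraic dual of $E'$ for the topology of pointwise convergence. This has two standard consequences.
\begin{enumerate}[label=(\Alph*)]
\item A weakly closed bounded subset of $C$ is weakly compact.\label{A}
\item A positive linear form on $E'$ is the evaluation at a point of $C$.\label{B}
\end{enumerate}
The first is Tychonoff's theorem. For the second, a linear form $y$ on $E'$ lying outside the closed cone $C$ is separated from it by some $\lambda\in E'$. Then $\lambda\geq 0$ and $y(\lambda)<0$.

\smallskip
For a representation of cobounded type, let $\Phi$ be the set of \emph{positive} dominating forms.
\begin{enumerate}[label=(\Alph*),start=3]
\item The set $\Phi$ is non-empty and spans $E'$.\label{C}
\item Let $\fhi\in\Phi$ and let $A\se C$ be invariant. If $\fhi$ is bounded on $A$, then $A$ is bounded. If $\fhi$ vanishes on $A$, then $A\se\{0\}$.\label{D}
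\end{enumerate}
Point~\ref{D} is immediate from the definition of domination. For~\ref{C}, note that a form above a dominating one is dominating, and that each $\lambda\in E'$ satisfies $\pm\lambda\leq\sigma$ for some $\sigma\in E'$, necessarily positive. Taking $\lambda$ dominating, we get $\sigma\in\Phi$. For general $\lambda$ and any $\fhi\in\Phi$, both $\fhi+\sigma+\lambda$ and $\fhi+\sigma$ are in $\Phi$.

\section{Proof of the two fixed-point theorems}\label{sec:RN}
In this section only, we also need Baire's theorem and the theorems of Krein--Milman and Milman~\cite[3.23, 3.25]{Rudin} in the following form. If the closed convex hull of a set $A\neq\varnothing$ is weakly compact, then it has extreme points, and they all lie in the weak closure of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:RNCD}]
Choose a closed convex weak neighbourhood $W$ of $0$ in $E$ such that $N=C\cap W$ is weakly compact. Let $x\in C$ be non-zero with bounded orbit. Then $Gx\se C\cap tW=tN$ for some $t>0$. Hence the closed convex hull $K$ of $Gx$ is a weakly compact invariant subset of $C$.

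\smallskip
\emph{The set $K$ does not contain $0$.} Otherwise $0$ is an extreme point of $K$, because $C$ is proper, and so it is in the weak closure of $Gx$. Thus $Gx$ meets $C\cap\frac1nW=\frac1nN$ for every $n$. Since $N$ is bounded, we obtain a sequence in $Gx$ tending to $0$ in the topology of $E$. This contradicts distality for the points $x$ and $0$.

\smallskip
\emph{The set $K$ contains a fixed point.} This is Ryll-Nardzewski's theorem~\cite{RN}; we recall an argument along the lines of~\cite{NA}, \cite{DG}. By compactness we may assume $G$ finitely generated, hence countable. By Zorn's lemma we may shrink $K$ to a minimal non-empty invariant weakly compact convex set. Then $K$ is the closed convex hull of each of its orbits; in particular, it is separable. The weak closure $X$ of its set of extreme points is non-empty and invariant. It suffices to show that $X$ is a single point.

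Suppose that $y,z\in X$ are distinct. By distality, there is a continuous seminorm $q$ with $q(gy-gz)>2$ for all $g$. Countably many closed $q$-balls of radius one cover $X$, and they are weakly closed. Baire's theorem gives a weakly open set $U$ such that $U\cap X$ is non-empty and lies in one of these balls. Choose an extreme point $e$ of $K$ in $U$. There is a net $(g_\alpha)$ such that $g_\alpha(y+z)/2$ converges weakly to $e$. Along a subnet, $g_\alpha y$ and $g_\alpha z$ converge weakly in $K$, and both limits equal $e$ by extremality. Both nets are therefore eventually in $U\cap X$, which gives the contradiction $q(g_\alpha y-g_\alpha z)\leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RNC}]
We reduce to Theorem~\ref{thm:RNCD} with the same series as in~\cite{Monod}. Write $G=\{g_1,g_2,\ldots\}$ and take $\fhi\in\Phi$. By equicontinuity, a single continuous seminorm bounds all $|g_n\fhi|$, so that $\psi=\sum_n2^{-n}g_n\fhi$ is in $E'$. Every $\lambda\in E'$ satisfies $\pm\lambda\leq t\psi$ for some $t$. By~\ref{A}, the sets $\{x\in C:\psi(x)\leq r\}$ are weakly compact; hence $C$ is weakly locally compact. An equicontinuous representation of a group is distal and has bounded orbits, so Theorem~\ref{thm:RNCD} applies.
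\end{proof}

\section{From cones to integrals}\label{sec:INT}
We shall prove Theorem~\ref{thm:equiv} through \ref{TP}$\Leftrightarrow$\ref{ATP} and the cycle
$$\text{\ref{TP}}\Longrightarrow\text{\ref{FPC}}\Longrightarrow\text{\ref{INT}}\Longrightarrow\text{\ref{REI}}\Longrightarrow\text{\ref{TP}}.$$
The implication \ref{FPC}$\Rightarrow$\ref{INT} only unwinds the definitions, and we follow~\cite{Monod}.

\medskip
Let $E$ be the algebraic dual of $V=\ell^\infty(G;f)$ with the topology of pointwise convergence. Then $E'=V$, and the cone $C$ of positive forms is weakly complete. It is proper since $V$ is spanned by non-negative functions. The element $f\in E'$ is positive and dominating. If $f(a)\neq0$, the evaluation at $a$ is a non-zero point of $C$; its orbit is bounded since $V$ consists of bounded functions. Thus~\ref{FPC} provides a fixed point $\mu\neq 0$ in $C$. By~\ref{D} we have $\mu(f)>0$, and we rescale.\qed

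\section{Translate properties and fixed points}\label{sec:TP}
To see \ref{ATP}$\Rightarrow$\ref{TP}, use a point evaluation on $\ell^\infty(G)$. Conversely, assume~\ref{TP}. Let $v\geq 0$ and let $\delta$ be a positive linear form, non-zero at $v$ and bounded on $Gv$. As in~\cite{Monod}, set $f(g)=\delta(g\inv v)$. This function is bounded, non-negative and non-zero, and
$$\Big(\sum_i t_ig_if\Big)(g)=\delta\Big(g\inv\sum_i t_ig_iv\Big).$$
Therefore~\eqref{eq:T} for $f$ implies~\eqref{eq:T} for $v$. This proves~\ref{ATP}, even for \emph{pre}-ordered spaces.

\medskip
We come to the main implication, beginning with the case of a single linear form.

\begin{lem}\label{lem:one}
Let a group $G$ with the translate property be represented on a weakly complete convex cone $C$ containing a non-zero bounded orbit. For every positive dominating form $\fhi$, there is $y\in C$ with $\fhi\equiv1$ on $Gy$.
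\end{lem}

\begin{proof}
By~\ref{D}, the given orbit contains a point $x$ with $\fhi(x)>0$. Taking for $\delta$ the evaluation at $x$, we see that~\eqref{eq:T} holds for $v=\fhi$ in $E'$. Define
$$p(\lambda)=\inf\Big\{\sum_i t_i\ :\ \lambda\leq\sum_i t_ig_i\fhi\Big\}\kern10mm(\lambda\in E'),$$
the infimum being over finite families of $t_i\in\RR$ and $g_i\in G$. If $\pm\lambda$ are majorised by a sum of $m$ translates of $\fhi$, then $p(\lambda)\leq m$, and~\eqref{eq:T} gives $p(\lambda)\geq-m$. Thus $p$ is real-valued, and it is sublinear by construction.

Hahn--Banach provides a linear form $y$ on $E'$ with $y\leq p$. Since $p(\lambda)\leq0$ for $\lambda\leq0$, this form is positive, so $y\in C$ by~\ref{B}. Since $p(g\fhi)\leq1$ and $p(-g\fhi)\leq-1$, we have $y(g\fhi)=1$ for all $g$.
\end{proof}

\begin{proof}[Proof of \ref{TP}$\Rightarrow$\ref{FPC}]
Consider a representation of locally bounded and cobounded type on a weakly complete cone $C$. For $\lambda\in\Phi$, let
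$$C_\lambda=\{y\in C:\ \lambda\text{ is constant on }Gy\}.$$
Any finite intersection $D=C_{\lambda_1}\cap\cdots\cap C_{\lambda_n}$ is a weakly closed invariant convex sub-cone of $C$. Hence it is weakly complete, and the elements of $\Phi$ remain positive and dominating for $D$.

We claim that $D$ contains a non-zero bounded orbit. For $n=0$ we have $D=C$ and this is the hypothesis. If it holds for $D$ and if $\lambda\in\Phi$, then Lemma~\ref{lem:one} gives an orbit in $D$ on which $\lambda\equiv1$. This orbit is non-zero, lies in $D\cap C_\lambda$ and is bounded by~\ref{D}. The claim follows by induction.

Now fix $\fhi\in\Phi$. The set
$$K=\{y\in C:\ \fhi\equiv1\text{ on }Gy\}$$
is weakly compact by~\ref{D} and~\ref{A}. By the claim and Lemma~\ref{lem:one}, it meets every $D$ as above. Hence some $y\in K$ belongs to all $C_\lambda$. This point is non-zero since $\fhi(y)=1$, and it is fixed since $\Phi$ spans $E'$.
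\end{proof}

\section{The Reiter property}\label{sec:REI}
For $u$ finitely supported, write $\langle u,h\rangle=\sum_g u(g)h(g)$, so that $\langle su,h\rangle=\langle u,s\inv h\rangle$.

\begin{proof}[Proof of \ref{INT}$\Rightarrow$\ref{REI}]
Replacing $f$ by $|f|$, we assume $f\geq0$. Let $P$ be the convex set of finitely supported $u\geq0$ with $\langle u,f\rangle=1$. Suppose that the $f$-Reiter property fails for $S$ and $\epsilon$. Then the image of $P$ under the linear map $u\mapsto\big((su-u)\cdot f\big)_{s\in S}$ misses the open $\epsilon$-ball around $0$ in $\ell^1(S\times G)$. By Hahn--Banach, there are $b_s\in\ell^\infty(G)$ with
$$\sum_{s\in S}\langle su-u,\,b_s\cdot f\rangle\geq1\kern10mm(\forall\,u\in P).$$
In other words, the function $h=\sum_s\big(s\inv(b_s\cdot f)-b_s\cdot f\big)$ satisfies $\langle u,h\rangle\geq\langle u,f\rangle$ whenever $u\geq0$ and $\langle u,f\rangle>0$. Take $u=\one_{\{g\}}+t\one_{\{a\}}$ with $f(a)>0$ and let $t\downarrow0$. This shows $h\geq f$. But each $b_s\cdot f$ is in $\ell^\infty(G;f)$, so an integral $\mu$ normalised for $f$ gives $0=\mu(h)\geq\mu(f)=1$, which is absurd.
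\end{proof}

\begin{proof}[Proof of \ref{REI}$\Rightarrow$\ref{TP}]
Let $f\geq 0$ be bounded and non-zero, with $\sum_i t_ig_if\geq0$. Choose $u$ for the set $S=\{g_1\inv,\ldots,g_n\inv\}$ and some $\epsilon>0$. Passing to $|u|$ and rescaling, we can assume $u\geq 0$ and $\langle u,f\rangle=1$. Then $|\langle u,g_if\rangle-1|<\epsilon$ for all $i$, whence
$$0\ \leq\ \sum_i t_i\langle u,g_if\rangle\ \leq\ \sum_i t_i+\epsilon\sum_i|t_i|.$$
Letting $\epsilon\to0$ gives~\eqref{eq:T} and completes the proof of Theorem~\ref{thm:equiv}.
\end{proof}

\section{Central extensions and subexponential groups}\label{sec:stable}
We prove Theorem~\ref{thm:stable}, independently of Theorem~\ref{thm:equiv}. Let $G=LH$ be represented on $C$ as in the definition of the fixed-point property, and fix $\fhi\in\Phi$. It suffices to find a non-zero $H$-fixed point in $C$ with bounded $G$-orbit. Indeed, $G/H$ acts on the closed subspace $E^H$ of $H$-fixed vectors, the cone $C\cap E^H$ is proper and weakly complete, and the restriction of $\fhi$ is dominating by Hahn--Banach.

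Choose $x\in C$ with bounded orbit and $\fhi(x)>0$. Given a finite symmetric set $S\se H$ and $0<\epsilon<1$, we use the weights of Jenkins~\cite{Jenkins} to define
$$x_{S,\epsilon}=\sum_{h\in\langle S\rangle}(1+\epsilon)^{-|h|}\,hx,$$
where $|h|$ is the word length for $S$. The weights are summable since $H$ is subexponential. The series therefore defines a positive linear form on $E'$, hence a point of $C$ by~\ref{B}. This point has a bounded orbit and $\fhi(x_{S,\epsilon})>0$. Comparing coefficients and using~\ref{B} again, we find
\begin{equation}\label{eq:almost}
(1+\epsilon)\,x_{S,\epsilon}-s\,x_{S,\epsilon}\in C\kern10mm(\forall\,s\in S).\tag{$*$}
\end{equation}
Since $L$ centralises $H$, the relation~\eqref{eq:almost} survives if we rescale $x_{S,\epsilon}$ or translate it by $L$. We can thus arrange that $\sup\fhi(Lx_{S,\epsilon})=1$ and $\fhi(x_{S,\epsilon})\geq1/2$. Then~\eqref{eq:almost} gives $\fhi(gx_{S,\epsilon})\leq2$ for all $g\in LS$.

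Let now $S$ increase to $H$ and $\epsilon$ decrease to $0$. The sets $LS$ exhaust $G$, so by domination every $\lambda\in E'$ is eventually bounded on the net $(x_{S,\epsilon})$. The limit along an ultrafilter refining the order filter is a positive linear form on $E'$, that is, a point $y\in C$. We have $\fhi(y)\geq1/2$ and $\fhi\leq2$ on $Gy$, so $y$ is non-zero with bounded orbit. Finally, \eqref{eq:almost} gives $y-hy\in C$ for all $h\in H$, and hence also $hy-y=h(y-h\inv y)\in C$. Since $C$ is proper, $H$ fixes $y$.\qed

\section{Further comments}
\subsection{Review of related arguments}
The closest precedent for the induction in Section~\ref{sec:TP} is Mitchell's theorem~\cite{Mitchell}; see also Granirer--Lau~\cite{GL}. It states that a left invariant mean exists as soon as each bounded function has a constant in the pointwise closed convex hull of its right translates. The idea of making functions constant one after the other comes from there. For means, compactness and normalisation are given in advance. In a cone, Lemma~\ref{lem:one} restores both at every step, because the form made constant is a dominating one. The proof of that lemma is the usual Riesz--Kantorovich extension argument.

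The separation argument in Section~\ref{sec:REI} is a variant of Day's convexity method~\cite{Day}. It replaces the appeal made in~\cite{Monod} to Rosenblatt's weak approximation theorem and to his version of the Mazur trick~\cite{Rosenblatt73}. Jenkins' weights are already used in~\cite{Monod} for products. Applying them inside the cone makes minimal cones, extreme rays and first countability unnecessary for central extensions.

Among later developments, Schiavo~\cite{Schiavo} extended the equivalence of~\ref{FPC}, \ref{TP} and~\ref{INT} to locally compact groups, and Monod~\cite{Monod25} added a characterisation by conditional means. We have considered only the original setting of abstract groups.

\subsection{Sets instead of functions}
Moore's theorem also serves in~\cite{Monod} to answer a question of Greenleaf: if~\eqref{eq:T} holds for all non-zero \emph{characteristic} functions, then each of them admits a normalised integral. This is not part of Theorem~\ref{thm:equiv}, but it too has a short proof.

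For the cone of Section~\ref{sec:INT} with $f$ characteristic, the proof of Lemma~\ref{lem:one} with $\fhi=f$ uses~\eqref{eq:T} only for a right translate of $f$. The invariant compact convex set $K$ of Section~\ref{sec:TP} is therefore non-empty. We show that a minimal non-empty invariant compact convex subset $M\se K$ is a point, borrowing from~\cite{Moore} the idea of cutting a function at mid-height.

If $M$ is not a point, take a continuous affine function $\alpha$ on $E$ with $\alpha(M)=[0,1]$ and $x\in M$ with $\alpha(x)=1$. Let $A=\{g:\alpha(gx)>1/2\}$, so that
$$\one_A(g)\ \leq\ 2\alpha(gx)\ \leq\ 1+\one_A(g)\kern10mm(\forall\,g\in G).$$
As in~\cite{Monod}, every $d$ in the span of the functions $\one_A-g\one_A$ has $\sup d\geq0$, for otherwise $-d-\epsilon\one_A\geq0$ would violate~\eqref{eq:T} for small $\epsilon>0$. Hahn--Banach extends the zero form on this span to a linear form $m\leq\sup$ on $\ell^\infty(G)$. This is a mean with the same value $c$ on all translates of $\one_A$. Let $y\in M$ be the $m$-average of the map $g\mapsto gx$. Then $c\leq2\alpha\leq1+c$ on $Gy$, hence on $M$ by minimality. This contradicts $\alpha(M)=[0,1]$.

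\end{document}
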